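# Can an explainable model outperform a perfect reference image?

Claude

*Autonomous unpublished manuscript*

## Abstract

Fringes in absorption images of quantum gases are usually removed by dividing by a reconstructed reference image. Spielman and Zwolak found that a deep network reconstructs this reference slightly better than interpretable linear models do. Here we prove that an interpretable model can recover the optical depth more accurately than either, and more accurately than division by the exact reference. Light scattered after the atoms leaves an error that does not decrease with the photon number $N$, and no algorithm trained on atom-free frames can reliably remove it. We remove it using linear templates that are calibrated on clouds of unknown density. Given adequate templates and training data, the error reaches the photon shot-noise limit with leading constant one, which no algorithm can improve uniformly over clouds. The gain in mean squared error over reference division grows in proportion to $N$. All results are analytical.

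## I. Introduction

Much of what is known about ultracold gases comes from the shadows they cast in a laser beam [2]. Because the beam is coherent, every speck of dust adds an interference pattern to the shadow, and these patterns move between exposures. Any error made in removing them is inherited by all later analysis.

The established remedy uses the atom-free border of an image to predict what the camera would have recorded without atoms. The prediction can be made by least squares [3,4], by principal component analysis (PCA) and its refinements [5,6], or by a U-Net [7]. Spielman and Zwolak [1] derived a linear method adapted to this task and compared it with PCA and a ResNet. The ResNet won narrowly, at the cost of interpretability. All of these methods aim at the same ideal, division by the exact reference.

That ideal is known to be imperfect. Ketterle, Durfee and Stamper-Kurn [2] included light scattered after the atoms as an additive intensity. Huang *et al.* [8] discussed the coherent effect in holography, and suppressed it approximately by assuming that the field at the atoms has no speckle. In X-ray holography, a related failure of division was addressed by recording several detection planes [9]. We know of no earlier correction with an error guarantee that works in a single plane, with unknown and moving scatterers on both sides of the atoms.

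We first show that the error of division is a limit on every algorithm trained on reference frames. The argument uses the twin-image ambiguity of holography [10]. We then pass this limit by learning how each pixel responds to absorption. The construction borrows from Prony's method, from camera calibration with exposure ratios [11], and from the use of quantiles to identify monotone responses [12]. Our contributions are the lower bound, two exact calibrations that need no absorber of known density, and a finite-sample proof that the resulting estimator is asymptotically optimal.

The central message is that, for this task, the choice of what to learn matters more than the architecture. With the right target, a transparent model leaves no leading-order gain for a black box.

## II. Absorption imaging with bypass light

As in Ref. [1], we consider resonant imaging at low intensity, with the atoms confined to a window and the dark signal removed. Fix a pixel in the window. A cloud of optical depth $D$ multiplies the field by $\tau=e^{-D/2}$.

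Split the atom-free field at this pixel into two parts. The part $U$ passes through the corresponding point of the cloud, and includes light scattered upstream. The part $V$ misses the cloud and is scattered onto the pixel downstream. We call $V$ the bypass light. The recorded count $y$ is Poisson distributed with mean

$$
I(\tau)=|\tau U+V|^2=A\tau^2+B\tau+C, \tag{1}
$$

where $A=|U|^2$, $B=2\,\mathrm{Re}(U^*V)$ and $C=|V|^2$. The exact reference is $I(1)$. We make three assumptions at each pixel of the window.

**Light levels.** In every shot, $N\le A\le\Lambda N$ and $|V|\le\epsilon|U|$, with $N\ge1$. All transmissions lie in $[\tau_{\min},1]$, where $\tau_{\min}>\epsilon$. On this interval,

$$
(\tau_{\min}-\epsilon)^2N\le I\le4\Lambda N,\qquad
2(\tau_{\min}-\epsilon)N\le I'\le4\Lambda N. \tag{2}
$$

In particular, $I$ is increasing. To *clip* an intensity means to move it to the nearest point of the first range in Eq. (2). Clipping never increases an error.

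**Shots.** The optical state $\omega$ of a shot consists of $U$, $V$ and the recorded exterior image $\mathbf z$. Shots are independent, and $\omega$ has the same distribution with and without atoms. That distribution is otherwise arbitrary, so scatterers may be static or moving.

**Templates.** A fixed map gives $r$ amplitudes $\mathbf a(\mathbf z)$, for example a constant and the leading exterior PCA coefficients. The fits below do not depend on the basis chosen for these amplitudes, so we take $\langle\mathbf a\mathbf a^{\mathsf T}\rangle=\mathbf I$. We assume $|\mathbf a|^2\le h$, which implies $r\le h$. The quality of the amplitudes is measured by

$$
\delta_0=\max_{0\le t\le1}\ \min_{\mathbf c}\ \|I(t)-\mathbf c\cdot\mathbf a\|. \tag{3}
$$

Here $\langle\cdot\rangle$ averages over all randomness and $\|X\|=\langle X^2\rangle^{1/2}$.

Our bounds hold for every $\delta_0$, but there is a physical reason for it to be small. Suppose that $U$ and $V$ are combinations of fixed modes with fluctuating coefficients $\gamma_k$. Then $I(t)$ and the exterior intensity are both linear in the products $\gamma_k\gamma_l^*$. If the exterior determines these products linearly and $\mathbf a$ retains them, only exterior shot noise contributes to $\delta_0$. That noise is averaged over many pixels.

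Below, $K$ denotes a constant that may change from line to line. It depends only on $\Lambda$, $\epsilon$, $\tau_{\min}$, $h$ and the calibration clouds and quantiles of Sec. IV. It does not depend on $N$, $\delta_0$ or the number of frames.

## III. The limits of reference reconstruction

### A. Division by the reference

Dividing the noise-free image by the exact reference gives $-\ln[I(\tau)/I(1)]=D+b$. Write $V/U=we^{i\theta}$ with $0\le w\le\epsilon$. Expanding the logarithms gives

$$
b=2\ln\left|\frac{1+we^{i\theta}}{1+we^{i\theta}/\tau}\right|
=2\sum_{k\ge1}\frac{(-w)^k}{k}\,(\tau^{-k}-1)\cos k\theta. \tag{4}
$$

This residual fringe vanishes when $\tau=1$, so validation on atom-free frames cannot detect it. It is first order in $w$, so subtracting the bypass intensity $C=w^2A$ does not remove it.

We call the fringes *phase averaged* if $\theta$ is uniformly distributed given $w$. In that case, for fixed $\tau$, orthogonality of the cosines gives

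$$
\langle b\rangle=0,\qquad \|b\|^2\ge2\langle w^2\rangle(\tau^{-1}-1)^2. \tag{5}
$$

In practice one divides $y$ by a reconstructed reference with some rms error $\delta_{\rm ref}$. Clip both. The logarithm has slope at most $K/N$ on the clipped range, so the estimate $\hat D_{\rm ref}$ satisfies

$$
\Big|\,\|\hat D_{\rm ref}-D\|-\|b\|\,\Big|\le K\left(N^{-1/2}+\delta_{\rm ref}/N\right). \tag{6}
$$

A better network reduces only $\delta_{\rm ref}$.

### B. Arbitrary algorithms

Could a network learn to correct $b$ instead of simply dividing? Consider a twin apparatus with

$$
\tilde U=(U+V)^*,\qquad \tilde V=0
$$

at every pixel. This twin has a physical realization. Fresnel propagation $\mathcal P_\zeta$ over a distance $\zeta$ obeys $\mathcal P_{-\zeta}g=(\mathcal P_\zeta g)^*$ for a real screen $g$. Under plane-wave illumination, the twin of an opaque mote behind the atoms is therefore the same mote at an equal distance in front of them.

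The two apparatuses have identically distributed reference frames. Now place in the twin a cloud of optical depth $D+b$, which is nonnegative because $I$ is increasing. Its mean image is $e^{-D-b}I(1)=I(\tau)$ at every pixel. For static scatterers this is a fixed cloud, while for moving scatterers it depends on $\omega$.

An algorithm given reference frames and this one atom image receives the same data in both cases. Its output $\hat D$ obeys $\|\hat D-D\|+\|\hat D-D-b\|\ge\|b\|$ by the triangle inequality. We have shown the following.

> **Result 1 (error floor).** Division by a reconstructed reference has rms error $\|b\|$, up to the remainder in Eq. (6). Every algorithm that analyzes an atom image after training only on reference frames has rms error at least $\|b\|/2$ on the apparatus or on its twin. This holds for any architecture, number of frames and photon number.

## IV. Learning the response to absorption

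### A. Problem setup

Result 1 requires us to train on frames that contain atoms. Equation (1) is a parabola in $\tau$, and the reference supplies one point on it. Two more points would determine it, but the transmissions of the clouds are unknown.

Each calibration set contains $n$ frames, with identically distributed clouds that are independent of $\omega$. We allow two kinds of set, and assign to each a transmission *level* $\tau_j$.

- **Reproducible clouds** have the same unknown transmission $\tau_j$ in every shot. Reference frames are the case $\tau_0=1$.
- **Fluctuating clouds** have an unknown transmission density $f$ that is Lipschitz on the real line and supported in $[\tau_{\min},1]$. Their level $\tau_j$ is a chosen $p$-quantile, at which we require $f(\tau_j)>0$.

Define the level image $M_j=I(\tau_j)$, which is a function of $\omega$. For reproducible clouds, it is the conditional mean of $y$. For fluctuating clouds, it is exactly the conditional $p$-quantile of $I(\tau)$, because $I$ is increasing. In both cases it can be learned by regression on $\mathbf a$. We now give two ways to find the levels from these images.

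### B. Levels from a density ladder

Take three clouds whose optical depths are in the ratio $1:2:3$, so that $\tau_j=s^j$ for an unknown $s<1$. The medians of fluctuating clouds obey the same relation when their distributions are scaled in this way. Partial-transfer imaging [13] provides such a scaling through the transferred fraction. The shape of the cloud is arbitrary, since $s$ is found separately at each pixel.

Let an overbar denote the average over any collection of optical states. For $j=0,1,2$, Eq. (1) gives

$$
\Delta_j\equiv\overline{M_j-M_{j+1}}=\alpha s^{2j}+\beta s^j,
\qquad \alpha=(1-s^2)\bar A,\quad \beta=(1-s)\bar B.
$$

Form the cubic

$$
Q(t)=\Delta_0t^3-\Delta_1(t^2+t)+\Delta_2. \tag{7}
$$

Substitution yields $Q=\alpha(t^2-s^2)(t-s^2)+\beta(t-s)(t^2-s)$. Hence $Q(t)=(t-s)q(t)$, with

$$
q(t)=(\alpha+\beta)t^2+\alpha s(1-s)t-\alpha s^3-\beta s.
$$

Both $\alpha$ and $\alpha+\beta=\Delta_0$ are positive, so $q$ increases for $t\ge0$. Since $\bar B\le2\epsilon\bar A\le2s\bar A$,

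$$
q(s)=s(1-s)^2\left[2s(1+s)\bar A-\bar B\right]\ge\kappa_1N,
\qquad \kappa_1=2s^3(1-s)^2. \tag{8}
$$

Thus **$s$ is the largest real root of $Q$, and this root is simple**. The identity is exact to all orders in the bypass light and requires no assumption about its phase.

A shorter ladder does not suffice in general. Take static optics with $B^2<4AC$. For any $t$ near $s$, the parabola through $(1,M_0)$, $(t,M_1)$ and $(t^2,M_2)$ satisfies the same strict inequality, so it also has the form of Eq. (1). It explains the same data with different optical depths.

### C. Levels from moving fringes

When the fringes are phase averaged, no density ratios are needed. The first identity in Eq. (5), an instance of Jensen's formula, gives

$$
\ln\tau_j=\tfrac12\left\langle\ln(M_j/M_0)\right\rangle. \tag{9}
$$

Any two distinct levels below one will do. In particular, they can be two quantiles of a *single* fluctuating set. The experiment's own unlabeled atom images then provide the calibration.

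### D. Implementation

The estimator has four steps at each pixel.

1. **Fit templates.** For reproducible sets, regress $y$ on $\mathbf a$ by least squares. For fluctuating sets, use linear quantile regression [12]. This minimizes the sum of $u(p-\mathbb 1\{u<0\})$ over the residuals $u=y-\mathbf c\cdot\mathbf a$. Call the clipped predictions $\hat M_j(\mathbf z)$.
2. **Find the levels.** Evaluate the averages in Eq. (7) or Eq. (9) using $\hat M_j$ on $n$ held-out exteriors. For the ladder, let $\hat s$ be the largest root in $[0,1]$, or $1/2$ if no largest root exists, and set $\hat\tau_j=\hat s^j$. In both cases $\hat\tau_0=1$.
3. **Interpolate.** For a new frame, let $\hat I(t)$ be the parabola through $(\hat\tau_j,\hat M_j)$ for $j=0,1,2$.
4. **Invert.** Choose $\hat\tau\in[\tau_{\min},1]$ to minimize $|\hat I(\hat\tau)-y|$, and return $\hat D=-2\ln\hat\tau$. If two estimated levels coincide, return zero.

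Training requires only linear algebra or a linear program. Apart from clipping, the learned model is

$$
\hat I(t)=\sum_{k=1}^r a_k\,(A_kt^2+B_kt+C_k).
$$

Across the window, each coefficient forms an image that can be inspected. The $A_k$ describe the light that illuminated the atoms, the $C_k$ describe the light that bypassed them, and the $B_k$ describe their interference.

### E. Error analysis

Let $\delta=\max_j\|\hat M_j-M_j\|$, evaluated on a fresh shot. We bound $\delta$ and then follow it through the remaining steps. For a given level image $M$, let $\mathbf c=\langle\mathbf aM\rangle$ and $d=\mathbf c\cdot\mathbf a-M$. Then $\|d\|\le\delta_0$ and $\langle\mathbf a d\rangle=0$.

**Least squares.** The residual $e=y-\mathbf c\cdot\mathbf a$ satisfies $\langle\mathbf ae\rangle=0$ and $\|e\|^2\le\delta_0^2+4\Lambda N$. By the matrix Chernoff bound [14, Theorem 1.1], the smallest eigenvalue of $n^{-1}\sum_i\mathbf a_i\mathbf a_i^{\mathsf T}$ exceeds $1/2$ except with probability at most $re^{-n/(8h)}$.

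When it does, $|\hat{\mathbf c}-\mathbf c|\le2|n^{-1}\sum_i\mathbf a_ie_i|$, and the right side has mean square at most $4h\|e\|^2/n$. Otherwise, clipping limits the error to $4\Lambda N$. Therefore

$$
\|\hat M-M\|^2\le\delta_0^2+\frac{4h}{n}\left(\delta_0^2+4\Lambda N\right)+(4\Lambda N)^2re^{-n/(8h)}. \tag{10}
$$

**Quantile regression.** We first check that shot noise barely moves a quantile. Given $\omega$, let $G$ and $F$ be the distribution functions of $I(\tau)$ and $y$. We have $G(M)=p$ and $G'(I(t))=f(t)/I'(t)$. By Eq. (2), $G'$ is bounded by $K/N$ and has Lipschitz constant at most $K/N^2$. Also $G'(M)\ge\kappa_2/N$, where $\kappa_2=f(\tau_j)/(4\Lambda)$.

For an integer $k\ge0$, the Poisson–gamma identity says that $F(k)$ is the average of $G(\Gamma)$, where $\Gamma$ is a gamma variable with mean and variance $k+1$. Taylor expansion about this mean gives $|F(k)-G(k+1)|\le K(k+1)/N^2$. Hence

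$$
|F(m)-G(m)|\le K/N \tag{11}
$$

for real $0\le m\le4\Lambda N$. The bound extends to all $m$: both functions vanish below this range, while above it $G=1$ and $F$ is nondecreasing.

A subgradient of the convex training loss, divided by $n$, is

$$
\mathbf g(\mathbf c')=\frac1n\sum_i\mathbf a_i\left(\mathbb 1\{y_i\le\mathbf c'\cdot\mathbf a_i\}-p\right).
$$

Let $Z=\sup_{\mathbf c'}|\mathbf g(\mathbf c')-\langle\mathbf g(\mathbf c')\rangle|$. We use a standard maximal inequality [15, Theorems 2.6.4 and 2.14.1]. For a fixed function $X$ and a class of sets $S$ with Vapnik–Chervonenkis dimension $\nu$, the largest deviation of the empirical mean of $X\mathbb 1_S$ from its expectation has mean square $O(\nu\|X\|^2/n)$. Our sets are half-spaces with $\nu\le r+1$. Applying the inequality to each component of $\mathbf g$ gives $\|Z\|\le K/\sqrt n$.

For a unit vector $\mathbf e$, put $\xi=\mathbf e\cdot\mathbf a$, so that $\langle\xi^2\rangle=1$ and $|\xi|\le\sqrt h$. For $\rho>0$, Eq. (11) and the bounds on $G'$ give

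$$
\mathbf e\cdot\mathbf g(\mathbf c+\rho\mathbf e)
\ge\big\langle\xi\,[F(M+d+\rho\xi)-p]\big\rangle-Z
\ge\frac{\kappa_2\rho}{N}-\frac{K\rho^2}{N^2}-W,
$$

where $W=Z+K(1+\delta_0)/N$.

If $W$ is below a fixed positive constant, the right side is positive at $\rho=2NW/\kappa_2$ for every $\mathbf e$. Convexity then places every minimizer within $\rho$ of $\mathbf c$. If $W$ is not below that constant, the clipped error is at most $4\Lambda N\le KNW$. Combining the two cases,

$$
\|\hat M-M\|\le K\left(1+\delta_0+N/\sqrt n\right). \tag{12}
$$

**Levels.** For the ladder, let $\hat Q$ be the estimated cubic and $Q$ the exact cubic for the same held-out states. The quantity $\eta=N^{-1}\max_{[0,1]}|\hat Q-Q|$ satisfies $\|\eta\|\le K\delta/N$.

By Eq. (8) and $0\le q'\le KN$, we have $q\ge\kappa_1N/2$ on a fixed interval extending from below $s$ to one. If $\eta$ is below a fixed constant, $\hat Q$ therefore has a root within $2\eta/\kappa_1$ of $s$, and none between $s+2\eta/\kappa_1$ and one. Otherwise $|\hat s-s|\le1\le K\eta$. Thus

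$$
\|\hat\tau_j-\tau_j\|\le K\delta/N. \tag{13}
$$

For Eq. (9), replacing the $M_j$ by their clipped estimates changes the logarithm by at most $K\delta/N$ in rms. Sampling the bounded logarithm adds $K/\sqrt n$. Equation (13) therefore holds with this extra term.

**Interpolation.** Suppose first that every level error is less than a third of the smallest spacing between $\tau_0$, $\tau_1$ and $\tau_2$. The Lagrange polynomials $L_j$ for the estimated levels are then bounded by $K$ on $[0,1]$. Since $I$ is exactly quadratic,

$$
\hat I(t)-I(t)=\sum_{j=0}^2L_j(t)\,[\hat M_j-I(\hat\tau_j)].
$$

It follows that $E\equiv\max_{[0,1]}|\hat I-I|\le KNR$, where

$$
R=\sum_{j=0}^2\left(|\hat M_j-M_j|/N+|\hat\tau_j-\tau_j|\right).
$$

**Inversion.** Let $u=y-I(\tau)$ be the photon noise in the new frame. The value $\hat I(\hat\tau)$ is the point nearest to $y$ in an interval containing $\hat I(\tau)$. It therefore lies between $y$ and $\hat I(\tau)$, which gives

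$$
|I(\hat\tau)-I(\tau)|\le|u|+2E.
$$

Let $\phi$ be the true map from intensity to optical depth. Then $\phi'(I(\tau))=-2/[\tau I'(\tau)]$, and Eq. (2) gives $|\phi'|\le K/N$ and $|\phi''|\le K/N^2$. Move from $I(\tau)$ to $I(\hat\tau)$, using Taylor's theorem for a distance of at most $|u|$ and the slope bound for the remainder. This yields

$$
|\hat D-D|\le\frac{2|u|}{\tau I'(\tau)}+\frac{Ku^2}{N^2}+KR. \tag{14}
$$

If a level error is larger than we supposed, then $R\ge1/K$. Equation (14) still holds in that case, because $|\hat D-D|\le-2\ln\tau_{\min}$.

The conditional second and fourth moments of $u$ are $I$ and $3I^2+I$. Taking norms gives

$$
\|\hat D-D\|\le\sigma+K/N+K\|R\|,\qquad
\sigma^2=\langle v\rangle,\quad v=\frac{4I(\tau)}{\tau^2I'(\tau)^2}. \tag{15}
$$

### F. The shot-noise limit

The identity $4AI=I'^2+4AC-B^2$ shows that

$$
\frac1{\tau^2A}\le v\le\frac1{\tau^2A}\left[1+\frac{\epsilon^2}{(\tau-\epsilon)^2}\right]. \tag{16}
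$$

The left side is the shot-noise variance without bypass light. In particular, $\sigma$ is of order $N^{-1/2}$.

To see that $\sigma$ cannot be improved, give an arbitrary algorithm all the training data and the exact state $\omega$. Hold the other pixels fixed and vary $D$. Only $y$ then carries information about $D$, and its Fisher information is $1/v$.

The van Trees inequality [16] applies to any estimator, biased or not. It bounds the prior-averaged mean squared error below by the inverse of the sum of the prior's Fisher information and the prior-averaged Fisher information of the data. Choose a cosine-squared prior of total width $\ell$ about an interior value $D_*$. Its information is $4\pi^2/\ell^2$. Since $|\partial_D\ln v|\le K$ and $v\le K/N$, the mean squared error given $\omega$ is at least

$$
\frac{v(D_*)}{1+K\ell+K/(N\ell^2)}.
$$

For large $N$, set $\ell=N^{-1/3}$ and average over $\omega$. At some $D$ within $\ell$ of $D_*$, the algorithm has rms error at least

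$$
(1-KN^{-1/3})\,\sigma. \tag{17}
$$

### G. Results: comparison with reference reconstruction

Substituting Eqs. (10), (12) and (13) into Eq. (15) completes the proof of our main result.

> **Result 2 (an optimal explainable estimator).** Adopt the assumptions of Secs. II and IV A. Calibrate with a density ladder or, if the fringes are phase averaged, with any two distinct levels below one. For every new cloud, including one that depends on $\omega$,
>
> $$
> \|\hat D-D\|\le\sigma+K\left[\frac{1+\delta_0}{N}+\frac1{\sqrt n}\right].
> $$
>
> For a ladder of reproducible clouds, $1/\sqrt n$ can be replaced by $(Nn)^{-1/2}+e^{-n/(16h)}$.
>
> Hence $\|\hat D-D\|\le[1+o(1)]\,\sigma$ as $N\to\infty$, provided that $\delta_0^2/N\to0$ and $n/N\to\infty$. For the reproducible ladder, $n/\ln N\to\infty$ suffices. By Eq. (17), no algorithm has a smaller leading constant throughout any interval of optical depths.

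The twin of Sec. III B meets our assumptions with adjusted constants, so this estimator succeeds on both apparatuses. Table I compares the methods.

**Table I.** Rms error in the optical depth at large $N$, with ample training data and accurate templates.

| Method | Interpretable | Error |
|---|---|---|
| Division by a linear or PCA reference [1,3–6] | Yes | Tends to $\lVert b\rVert$ |
| Division by a U-Net or ResNet reference [1,7] | No | Tends to $\lVert b\rVert$ |
| Any model trained on reference frames | Either | At least $\lVert b\rVert/2$ on one twin |
| **Present model** | **Yes** | At most $[1+o(1)]\sigma\propto N^{-1/2}$ |
| Any model, given the exact fields | Either | At least $[1-o(1)]\sigma$ in the worst case |

For a sense of scale, take phase-averaged fringes with $A=N$ and $w=\epsilon$. Equations (5) and (16) give

$$
\frac{\|b\|^2}{\sigma^2}\ge\frac{2\epsilon^2N(1-\tau)^2}{1+\epsilon^2/(\tau-\epsilon)^2}.
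$$

Suppose the bypass light has $0.25\%$ of the probe intensity, so that $\epsilon=0.05$. At $D=1$, a perfect reference leaves an rms error above $0.045$. This exceeds the shot noise once $N$ is above about 1300 counts per pixel. At $N=10^4$, the shot-noise limit is below $0.017$. These numbers are evaluations of the formulas, not measurements.

## V. Discussion and outlook

For image denoising, Ref. [1] found that interpretability carried a small cost in accuracy. When accuracy is judged by the recovered optical depth, our interpretable model is asymptotically optimal among all algorithms. With bypass light present, it also improves on every reference-division method by a factor that grows without bound. The improvement comes from training on frames with atoms, which Result 1 shows to be necessary.

This matters for measurements of atom shot noise, which Ref. [1] singled out as a use for deep models. At small $D$ and $w$, Eq. (4) becomes $b\simeq-Dw\cos\theta$. Moving fringes then imitate relative density fluctuations of variance $\langle w^2\rangle/2$, however good the reference is.

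The results have limits. We have not tested the method on data, and we do not know how much bypass light is present in the images of Ref. [1]. If $V=0$, there is no floor to remove. Calibration clouds must absorb at the pixel of interest, and the constants, which we have not optimized, grow as their levels approach one another. Errors in the ladder matter as well: if its levels miss $s^j$ by $\chi$, then $\delta$ increases by at most $4\Lambda N\chi$, adding $K\chi$ to Result 2. Optimality is a statement about individual pixels, so prior knowledge of the cloud's shape can still help at a later stage. We do not address soliton classification.

Our model also omits saturation, detuning, read noise, optical blur, and the effect of the atoms' shadow on the downstream scatterers. Saturation is a natural next case, since it makes the transmission depend on the local illumination. A simple check can show whether an apparatus would benefit from the present method. Equation (4) predicts residual fringes that appear only inside the cloud and whose leading amplitude grows as $e^{D/2}-1$.
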